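\documentclass[prb,aps,onecolumn,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator{\tr}{tr}
\begin{document}

\title{Aharonov-Casher cages of arbitrary spin in a rhombic network:
a classification and the exceptional role of spin one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chain of square plaquettes in an electric field is known to cage
half-odd integer spins and to let integer spins pass. We determine all
cages of the rhombic chain for every spin $s$, every rhombus angle, every
uniform spin-orbit coupling linear in momentum, and every magnetic flux
other than half a flux quantum. There are exactly four cases. In one of
them an electric field alone cages spin $1$ and no other spin. No integer
spin $s\ge2$ is caged. At half a flux quantum we find a non-Abelian cage
for all integer spins at once, and we complete the classification for
$s\le5/2$. A spin-$2$ example shows that a nilpotent interference matrix,
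the usual criterion for non-Abelian caging, does not guarantee flat bands.
All results are proved analytically.
\end{abstract}

\maketitle

\paragraph*{Introduction}
Synthetic spin-orbit (SO) coupling has been realized in ultracold gases,
both for two-level atoms~\cite{lin} and for spin $1$~\cite{campbell}. It
is therefore natural to ask how interference-driven localization depends
on the size of the spin. The sharpest such localization is the
Aharonov-Bohm (AB) cage of Vidal et al.~\cite{vidal}. Half a flux quantum
per plaquette flattens every band of a rhombic chain, and any localized
state stays within a few cells forever. Bercioux et al.~\cite{bercioux}
showed that for spin $1/2$ the Aharonov-Casher (AC) phase~\cite{casher} of
a Rashba coupling does the same. Aharony et al.~\cite{aharony} studied
this chain as a spin-$1/2$ filter, with both fields present and a general
rhombus angle.

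Mukherjee, R\"omer and Chakrabarti~\cite{mrc} extended the square chain to
higher spins. They found caging at one Rashba strength for
$s=1/2,3/2,5/2$, found none for $s=1,2$, and concluded that AC caging
selects the half-odd integer spins. Li et al.~\cite{li} then observed that
the two arms of a plaquette need not cancel exactly. They defined
non-Abelian caging by the nilpotency of the sum of the two arm matrices,
and constructed examples from freely chosen $U(N)$ links. Such caging has
since been studied with a trapped ion~\cite{yao}. Most recently,
Poshakinskiy~\cite{posh} considered the diffusion of a spin polarization
vector, which transforms as spin $1$. Since two $SO(3)$ rotations cannot
cancel, his design cages two components and leaves the third free.

These works provide examples. To our knowledge, it has not been determined
which cages exist for a physical spin $s$, whose links must be rotations.
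The difficulty is that the matrices grow with $s$ while only four real
parameters are available, so accidental solutions have to be excluded for
infinitely many spins. We do this by turning band flatness into identities
between $SU(2)$ characters and solving them in roots of unity. We find
that the parity rule of Ref.~\cite{mrc} holds for squares at zero flux,
and that for general rhombi it has exactly one exception, spin $1$.

\paragraph*{The theory and the results}
Let $N=2s+1$, and let $D$ be the spin-$s$ representation of $SU(2)$, so
that $D(e^{i\lambda\hat n\cdot\vec\sigma})=e^{2i\lambda\hat n\cdot\vec S}$
with $\hbar=1$. Neighboring rhombi share the hub sites $B_j$. The other two
corners of rhombus $j$ are $A_j$ and $A'_j$. A uniform SO coupling linear
in momentum (Rashba, Dresselhaus or any mixture) assigns the same rotation
to parallel sides. With unit hopping and an AB phase $w=e^{i\phi}$ per
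plaquette, the Hamiltonian is
\begin{equation}
H=\sum_j\Big[A_j^\dagger D(g_1)B_j+B_{j+1}^\dagger D(g_2)A_j
+A_j'^\dagger D(g_2)B_j+w\,B_{j+1}^\dagger D(g_1)A'_j+\mathrm{h.c.}\Big],
\end{equation}
where the operators have $N$ components and $g_1,g_2\in SU(2)$ are
arbitrary. The two arms carry the rotations $U=g_2g_1$ and $V=g_1g_2$, and
the loop carries $W=U^{-1}V$.

The chain is bipartite. On the hubs, $H^2$ has the Bloch form $4+h(k)$,
with
\begin{equation}
h(k)=e^{-ik}M+e^{ik}M^\dagger,\qquad M=D(U)+wD(V).
\end{equation}
Up to a factor $2$, $M$ is the interference matrix of Ref.~\cite{li}.
There are $N$ bands at $E=0$, and the others are $E=\pm\sqrt{4+\mu(k)}$,
where $\mu(k)$ runs over the eigenvalues of $h(k)$. We call spin $s$
\emph{caged} if all bands are flat.

Write $g_l=\alpha_l+i\vec u_l\cdot\vec\sigma$. Then
\begin{equation}
U=p+i(\vec q+\vec r)\cdot\vec\sigma,\qquad
V=p+i(\vec q-\vec r)\cdot\vec\sigma,
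\label{pqr}
\end{equation}
with $p=\alpha_1\alpha_2-\vec u_1\cdot\vec u_2$,
$\vec q=\alpha_1\vec u_2+\alpha_2\vec u_1$ and
$\vec r=\vec u_1\times\vec u_2$. Since $\vec q\perp\vec r$, the three
numbers
\begin{equation}
X=4p^2,\qquad Y=4|\vec q|^2,\qquad Z=4|\vec r|^2,\qquad X+Y+Z=4,
\end{equation}
fix $M$ up to a global rotation and a sign. For an electric field normal
to the plane, $g_l=e^{i\lambda\hat n_l\cdot\vec\sigma}$ with
$\hat n_1\cdot\hat n_2=\cos\gamma$. Here $\lambda$ is the Rashba strength
and $\gamma$ is the rhombus angle at a hub. This gives
\begin{equation}
X=4(\cos^2\lambda-\sin^2\lambda\cos\gamma)^2,\qquad
Y=4\sin^2 2\lambda\,\cos^2\frac\gamma2,\qquad
Z=4\sin^4\lambda\,\sin^2\gamma .
\label{rashba}
\end{equation}
Every point with $Z>0$ is reached in this way, by choosing
$\tan(\gamma/2)=|\vec r|/(1-p)$ and $\cos^2\lambda=|\vec q|^2/[2(1-p)]$.
The model of Ref.~\cite{mrc} is the line $\gamma=\pi/2$, $\phi=0$.

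\medskip\noindent\textbf{Theorem 1.}
\emph{Let $s\ge1/2$ and $-\pi<\phi<\pi$. Spin $s$ is caged if and only if
one of the following four cases holds. The last column gives one Rashba
realization of each.}
\begin{center}
\begin{tabular}{c|c|c|c|c|c}
 & spins & $\phi$ & $(X,Y,Z)$ & band energies & $(\lambda,\cos\gamma)$\\
\hline
(a) & all half-odd & $0$ & $(0,0,4)$ & $0,\pm2$ & $(\pi/2,\,0)$\\
(b) & $s=1$ & $0$ & $(1,1,2)$ & $0,\pm\sqrt2,\pm2,\pm\sqrt6$
 & $(\pi/3,\,-1/3)$\\
(c) & all half-odd & $\pm\pi/2$ & $(0,2,2)$ & $0,\pm\sqrt2,\pm\sqrt6$
 & $(\pi/3,\,1/3)$\\
(d) & $s=1/2$ & any & $(0,\,2-2\cos\phi,\,2+2\cos\phi)$
 & $0,\pm\sqrt{4\pm2\sin\phi}$
 & $\cos\gamma=\cot^2\lambda$, $\cos\phi=1-4\cos^2\lambda$
\end{tabular}
\end{center}

Case (a) is the cage of Refs.~\cite{bercioux,mrc}. By Eq.~\eqref{rashba},
it is the only one available to a square Rashba chain with $\phi\ne\pi$.
This proves the parity rule of Ref.~\cite{mrc} for all $s$ and $\lambda$.
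Case (d) is an instance of the two-component construction of
Ref.~\cite{li}, and we claim no novelty for it. The new content is case
(b), case (c) for $s\ge3/2$, and the completeness of the list. Cases (b)
and (c) use the same Rashba strength and the same rhombus, joined at its
obtuse ($109.47^\circ$) and acute ($70.53^\circ$) corners respectively.

At $\phi=\pi$ there are the familiar AB cages with $M=0$. These occur at
$Z=0$ for all spins, and at $Z=4$ for integer spins. We call them trivial.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $\phi=\pi$. The following are caged:}
\begin{itemize}
\item[(e)] \emph{every integer spin at $(X,Y,Z)=(1,1,2)$, with energies
among $0,\pm2,\pm\sqrt{4\pm2\sqrt2}$;}
\item[(f)] \emph{spin $1$ on the whole line $X=Y$;}
\item[(g)] \emph{spin $2$ at $Z=2$, $XY=1/2$.}
\end{itemize}
\emph{For $s\le5/2$ there are no other nontrivial cages. Moreover, for
$s=2$, $Z=1+\sqrt{3/2}$ and $3(X-Y)^2=(X+Y)^2$, the matrix $M$ is
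nilpotent but the spin is not caged.}
\medskip

The line (f) meets the square Rashba chain at $\tan^2\lambda=1/2$.

\paragraph*{Analyzing the cages}
We first check the four cases of Theorem 1. Suppose $M^2=0$, and let $P$
project on the range of $M$. Then $PM=M$ and $MP=0$, so
$h(k)=e^{-ikP}h(0)e^{ikP}$ and all bands are flat. The nonzero $\mu$ are
plus and minus the nonzero singular values of $M$. These follow from
\begin{equation}
M^\dagger M=2+wD(W)+\bar wD(W)^{-1},\qquad \tr W=2-Z.
\label{MM}
\end{equation}

In case (b), $D(W)$ is a rotation by $\pi$ about some axis $|v\rangle$, so
$1+D(W)=2|v\rangle\langle v|$. Hence $M=2|u\rangle\langle v|$ with
$|u\rangle=D(U)|v\rangle$. The two arms are rotations by $2\pi/3$, which
are traceless for spin $1$. So $2\langle v|u\rangle=\tr M=0$ and $M^2=0$.
Physically, one plaquette blocks two polarizations, as in
Ref.~\cite{posh}. Here it also turns the surviving polarization into one
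that the next plaquette blocks. The hub states
$|v,B_j\rangle\pm|u,B_{j+1}\rangle$ have $E^2=4\pm2$, and the third
polarization has $E^2=4$.

In the remaining cases $X=0$ and $N$ is even. Then $D(U)^2=D(V)^2=-1$ and
$VU=(UV)^{-1}$, so
\begin{equation}
M^2=w\left[D(UV)+D(UV)^{-1}-2\cos\phi\right].
\label{dihedral}
\end{equation}
Put $\tr UV=2-Y=2\cos\eta$. The right side vanishes exactly when
$\cos2m\eta=\cos\phi$ for $m=1/2,\dots,s$. For $s=1/2$ this is case (d).
For $s\ge3/2$ it requires $\cos3\eta=\cos\eta=\cos\phi\neq-1$. Then
$\cos\eta$ is $1$ or $0$, and the condition holds for every $m$. These are
cases (a) and (c). The listed energies follow from Eq.~\eqref{MM}.

\paragraph*{Why there are no other cages}
Assume that spin $s$ is caged and $w\ne-1$. Flatness means that
$\tr h(k)^l$ is independent of $k$ for all $l$ (see Ref.~\cite{poon} for
the general theory of such pencils). The two highest Fourier coefficients
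give
\begin{equation}
\tr M^l=0\quad(l\ge1),\qquad \tr M^lM^\dagger=0\quad(l\ge2).
\end{equation}
In particular $M=D(U)[1+wD(W)]$ is nilpotent, and hence singular. If
$\xi^{\pm1}$ are the eigenvalues of $W$, this means
\begin{equation}
w=-\xi^{2m}\quad\text{for some nonzero } m\in\{-s,\dots,s\}.
\label{kernel}
\end{equation}

Let $\chi(g)=\tr D(g)=f_N(\tr g)$, where $f_0=0$, $f_1=1$ and
$f_{l+1}(t)=tf_l(t)-f_{l-1}(t)$. Thus
$f_N(2\cos\theta)=\sin N\theta/\sin\theta$. By Eq.~\eqref{pqr}, a
half-turn exchanges $U$ and $V$, so the character of a word is unchanged
by this exchange. Expanding with Eq.~\eqref{MM}, we get
\begin{subequations}
\begin{align}
0&=\tr M=(1+w)\chi(U),\label{S1}\\
0&=\tr M^2=2w\left[\cos\phi\,\chi(U^2)+\chi(UV)\right],\label{S2}\\
0&=\tr M^3=w(1+w)\left[(2\cos\phi-1)\chi(U^3)+3\chi(U^2V)\right],
\label{S3}\\
0&=\tr M^2M^\dagger-3\tr M=\bar w(1+w^3)\chi(U^2V^{-1}),\label{S4}\\
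0&=\tr M^3M^\dagger-3\tr M^2
=2w\left[\cos2\phi\,\chi(U^3V^{-1})+\cos\phi\,\chi(UVU^{-1}V)\right].
\label{S5}
\end{align}
\end{subequations}
Set $y=\tr UV=2-Y$ and $c=\tr W=2-Z=X-y$. The $SU(2)$ identity
$\tr gg'+\tr g^{-1}g'=\tr g\,\tr g'$ gives
\begin{equation}
(\tr U^2V)^2=X(y-1)^2,\qquad (\tr U^2V^{-1})^2=X(c-1)^2,\qquad
\tr UVU^{-1}V=yc-X+2 .
\label{traces}
\end{equation}

The \emph{order} of $g\in SU(2)$ will mean the least $n\ge1$ with
$g^n=\pm1$. Call $g$ \emph{null} if $\chi(g)=0$. This happens exactly when
the order of $g$ exceeds $1$ and divides $N$. The trace of a null element
is an algebraic integer whose Galois conjugates all lie in $(-2,2)$. This
bound does not depend on $s$, which is what lets us treat all spins
together.

By Eq.~\eqref{S1}, $U$ is null. Let $n$ be its order. If $n=2$, then $X=0$
and $N$ is even. The matrix \eqref{dihedral} is then normal and nilpotent,
so it vanishes, and we obtain (a), (c) or (d).

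From now on let $n\ge3$. Then $U^2$ is null, and by Eq.~\eqref{S2} so is
$UV$. Hence $X=2+\tr U^2$ and $Y=2-y$ are algebraic integers with all
conjugates in $(0,4)$. We can write $y=\zeta+\zeta^{-1}$, where $\zeta$ is
a root of unity of multiplicative order $\nu\ge3$. For $n=3$ we have
$X=1$ and $U^3=\pm1$, and Eq.~\eqref{S3} becomes
\begin{equation}
3\chi(W)=N(1-2\cos\phi).
\label{three}
\end{equation}
We write $\tau=(1+\sqrt5)/2$.

\medskip\noindent\emph{Step 1: $W$ has finite order.}
Suppose not. Then $c$ is not twice the cosine of a rational multiple of
$\pi$, and neither is any conjugate of $c$. By Eq.~\eqref{kernel}, $w$ is
not a root of unity. So Eq.~\eqref{S4} makes $U^2V^{-1}$ null, and
\begin{equation}
X(X-y-1)^2<4
\label{ineq}
\end{equation}
holds for every Galois conjugate of the pair $(X,y)$. Pass to a conjugate
with $X=a^2$, where $a=2\cos(\pi/n)$. Automorphisms that fix
$K=\mathbb Q(e^{2\pi i/n})$ fix $X$. Therefore $\zeta$ and all its
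conjugates over $K$ obey
\begin{equation}
2\,\mathrm{Re}\,\zeta>b_n\equiv a^2-1-2/a .
\label{arc}
\end{equation}
The bound increases with $n$. We have $b_4=1-\sqrt2$, $b_5>0$ and $b_7>1$.
The roots of unity in $K$ form a group of size $L=\mathrm{lcm}(2,n)$.

\smallskip
(i) Let $n\ge5$ and $\nu\nmid L$. Take any prime $\ell$ whose exponent $e$
in $\nu$ exceeds its exponent in $L$. If $e\ge2$, automorphisms over $K$
multiply $\zeta$ by every $\ell$th root of unity. If $e=1$, then $\ell$ is
odd, and they replace the $\ell$-part of $\zeta$ by any primitive $\ell$th
root. The conjugates thus include all vertices of a regular $\ell$-gon
centered at $0$ in the first case, and all but one in the second. By
Eq.~\eqref{arc} they lie in the open right half-plane. This forces
$\ell=3$, $e=1$ and $3\nmid n$.

The conjugates are therefore $\zeta'e^{\pm i\pi/3}$, with $\zeta'^L=1$ and
$|\arg\zeta'|<\pi/6$. Adding their two inequalities \eqref{arc} gives
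$\mathrm{Re}\,\zeta'>b_n$. So $n=5$, and then $\zeta'=1$. Hence $y=1$ and
$c=\tau=2\cos(\pi/5)$, a contradiction.

\smallskip
(ii) Let $n\ge5$ and $\nu\mid L$. Then $y=2\cos(j\pi/n)$ with $0<j<n$, and
$j$ is even if $n$ is even. Since
\[
b_n-2\cos(3\pi/n)=(2-a)(a-1)(a+1)^2/a>0,
\]
we have $j\le2$. If $j=2$, then $c=2$, a contradiction. If $j=1$, then $n$
is odd, $y=a$ and $c=a^2-a$. For $n=5$ this gives $c=1$, again a
contradiction. For $n\ge7$, $a$ has the conjugate
$a'=-2\cos(2\pi/n)<-1.24$. Then $|a'(a'^2-a'-1)|>2$, which violates
Eq.~\eqref{ineq}.

\smallskip
For $n=3$ and $n=4$, $X$ is rational, so we may use all conjugates of $y$.
The smallest one is $-2\cos(\pi/\nu)$ for odd $\nu$, $-2\cos(2\pi/\nu)$
for $4\mid\nu$, and $-2\cos(4\pi/\nu)$ otherwise.

\smallskip
(iii) Let $n=4$. All conjugates of $y$ exceed $1-\sqrt2$, so $\nu$ is $4$
or $6$. Then $c=2-y$ is $2$ or $1$, a contradiction.

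\smallskip
(iv) Let $n=3$, so that $c=1-y$. The element $U^3V^{-1}=\pm V^{-1}$ is
null, and $\cos\phi\ne0$. By Eq.~\eqref{S5}, $UVU^{-1}V$ is null. Its
trace is $1+y-y^2$, so all conjugates of $y$ exceed
$(1-\sqrt{13})/2>-1.31$. This leaves $\nu=3,4,6,10,14$. The first four
give $c=2$, $1$, $0$ and $c\in\{\tau,-1/\tau\}$, all of which are
excluded.

For $\nu=14$ we have $y^3-y^2-2y+1=0$. Also $7\mid N$, because $UV$ is
null of order $7$. Define the integer polynomials $C_l$ by
$C_l(\xi+\xi^{-1})=\xi^l+\xi^{-l}$. Equations \eqref{kernel} and
\eqref{three} give the identity
\begin{equation}
3f_N(c)=N\left[1+C_{2m}(c)\right]
\label{arith}
\end{equation}
in $\mathbb Z[y]$. We reduce it at two primes.

Modulo $7$, the cubic has the root $y=-2$, which gives $c=3$ and
$f_N(3)\equiv0$. The sequence $f_l(3)$ modulo $7$ repeats the block
$0,1,3,1,0,-1,-3,-1$. So $N$ is even and $2m$ is odd.

Modulo $13$, the cubic has the simple root $y=3$. By Hensel's lemma it
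lifts to a $13$-adic integer, for which $c=-2-\delta$ with
$13\mid\delta$. For even $N$, the Taylor expansion of $f_N$ reads
\[
\frac{f_N(-2-\delta)}{N}
=-1-\sum_{l\ge1}\frac{\delta^l}{(2l+1)!}\prod_{j=1}^l(N^2-j^2).
\]
The exponent of $13$ in $(2l+1)!$ is at most $(2l+1)/12<l$, so each term
of the sum is divisible by $13$. Also $C_{2m}(-2)=-2$. Dividing
Eq.~\eqref{arith} by $N$ now gives $-3\equiv-1\pmod{13}$, which is false.
This completes Step 1.

\medskip\noindent\emph{Step 2: nine points remain.}
By Eq.~\eqref{kernel}, $W\neq1$. With Step 1, it follows that $X$, $Y$ and
$Z$ are algebraic integers whose conjugates are all positive. We must
solve $X+Y+Z=4$ in such numbers. This is Gordan's equation from the theory
of finite rotation groups~\cite{gordan}, and we include a short solution.

By Kronecker's theorem~\cite{kronecker}, an algebraic integer with all
conjugates in $(0,4)$ is conjugate to $4\cos^2(\pi/l)$ for some $l\ge3$.
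These numbers are $1,2,\tau^2,3,\dots$ in increasing order. Every
conjugate of $XYZ$ lies in $(0,(4/3)^3]$, and $(4/3)^3<\tau^2$. So $XYZ$
is $1$ or $2$. Every conjugate of $X$ then obeys $X(4-X)^2/4\ge1$, which
forces $X<3$. The same holds for $Y$ and $Z$. Hence all three belong to
$\{1,2,\tau^2,\tau^{-2}\}$, and $(X,Y,Z)$ is a permutation of $(1,1,2)$ or
of $(1,\tau^2,\tau^{-2})$.

\medskip\noindent\emph{Step 3: only case (b) survives.}
First let $X=1$, so that $3\mid N$ and Eq.~\eqref{three} applies.

If $Z=2$, then $W^2=-1$. For even $N$ we get $\chi(W)=0$ and, from
Eq.~\eqref{kernel}, $w=\pm i$. This contradicts Eq.~\eqref{three}. For odd
$N$ we get $\chi(W)=\pm1$ and $w=1$. Then Eq.~\eqref{three} forces $N=3$,
which is case (b).

If $Z=1$, then $W^3=-1$, and $N$ is even because $y=0$. If
$Z=\tau^{\pm2}$, then $W$ and $UV$ have order $5$, so $5\mid N$. In both
cases $W$ is null, and Eq.~\eqref{three} makes $-w$ a primitive cube root
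of unity. But $-w$ is an eigenvalue of $D(W)$, and $D(W)^3=-1$ or
$D(W)^{10}=1$ respectively. This is impossible.

Now let $X\ne1$. By Eq.~\eqref{pqr}, the angle between the axes of $U$ and
$V$ has cosine $(Y-Z)/(Y+Z)$.

For $X=2$ we have $Y=Z=1$. Then $U$ and $V$ are fourfold rotations about
perpendicular axes, and they lie in a binary octahedral group $\Gamma$.
Since $UV$ has order $3$, we have $12\mid N$.

For $X=\tau^{\pm2}$, they are fivefold rotations and the cosine is
$\pm1/\sqrt5$. They therefore lie in a binary icosahedral group $\Gamma$.
We claim that $15\mid N$. If $Y=1$, the null element $UV$ has order $3$.
If $Z=1$, then $U^2V$ has order $3$ by Eq.~\eqref{traces}, and it is null
by Eq.~\eqref{S3} because $U^3$ is null. This proves the claim.

Restrict $D$ to $\Gamma$. For even $N$, $\chi$ vanishes on $\Gamma$ except
at $\pm1$. By character orthogonality, the spin-$1/2$ representation then
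occurs $4N/|\Gamma|>0$ times. For odd $N$, the group is icosahedral. Apart
from the identity, $\chi$ is nonzero only on the $15$ half-turns, where it
is $\pm1$. The spin-$1$ representation then occurs $(3N\mp15)/60>0$ times.
On a copy of the representation just found, $M$ has trace $(1+w)\tr U$ or
$(1+w)(X-1)$. Both are nonzero, so $M$ is not nilpotent. This proves
Theorem 1. \hfill$\square$

\paragraph*{Half a flux quantum}
We now prove Theorem 2. Here $M=D(U)-D(V)$, and Eq.~\eqref{S1} gives no
information. The half-turn that exchanges $U$ and $V$ sends $M$ to $-M$,
so $\tr h^l=0$ for odd $l$. Hence spin $1$ is caged exactly when
$\tr M^2=0$. Spin $2$ is caged exactly when
$\tr M^2=\tr M^4=\tr M^3M^\dagger=0$.

For spin $1$, Eq.~\eqref{S2} gives $\tr M^2=-2Z(X-Y)$. This proves (f) and
shows that spin $1$ has no other nontrivial cage. From
$\tr h^2=2\tr M^\dagger M$ we find $\mu=0,\pm\sqrt{2Z(4-Z)}$.

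At $(1,1,2)$, $U$ and $V$ are rotations by $2\pi/3$ about axes whose angle
has cosine $-1/3$. They are therefore conjugate elements of a tetrahedral
rotation group. Restricted to this group, every integer spin splits into
one-dimensional representations and copies of spin $1$. On the former
$M=0$, and the latter are caged by (f). This proves (e).

For the remaining statements, write
\[
(X,Y,Z)=4\left(\sin^2\vartheta\cos^2\tfrac\beta2,\
\sin^2\vartheta\sin^2\tfrac\beta2,\ \cos^2\vartheta\right),\qquad
x=\cos\beta=\frac{X-Y}{X+Y}.
\]
Let $R\in SU(2)$ be a half-turn whose axis makes the angle $\beta/2$ with
the $z$ axis. The pair $U=Re^{i\vartheta\sigma_z}$,
$V=-Re^{-i\vartheta\sigma_z}$ has these values of $X,Y,Z$. It gives
\begin{equation}
M=\begin{cases}
2D(R)\cos(2\vartheta S_z), & s\text{ half-odd},\\
2iD(R)\sin(2\vartheta S_z), & s\text{ integer}.
\end{cases}
\end{equation}
The entries of $D(R)$ have the moduli of the Wigner functions
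$d_{mm'}(\beta)$. The kernel of a nonzero nilpotent matrix meets its
range. So in a nontrivial cage, $\ker M\ne0$ and the block of $D(R)$ on
$\ker M$ is singular.

Let $s\le5/2$ be half-odd and $Z\ne0$. A nonzero kernel is then a single
doublet $\pm m$, with $m=3/2$ or $5/2$. The determinant of the block has
modulus $d_{mm}^2+d_{m,-m}^2$. Now $d_{m,\pm m}^2\propto(1\pm x)^{2s}$ for
$m=s$, and $d_{m,\pm m}^2\propto(1\pm x)^3(5x\mp3)^2$ for
$(s,m)=(5/2,3/2)$. The two terms never vanish together, so there is no
cage.

Finally let $s=2$. Put $F_m=\sin2m\vartheta$ and
$G_{mm'}=d_{mm'}^2-d_{m,-m'}^2$ for $m,m'\in\{1,2\}$. Since $D(R)$ is
Hermitian,
\begin{equation}
\tr M^2=-8\sum F_mG_{mm'}F_{m'},\qquad
\tr M^3M^\dagger=-32\sum F_m^3G_{mm'}F_{m'},\qquad
G=x\begin{pmatrix}2x^2-1&1-x^2\\1-x^2&(1+x^2)/2\end{pmatrix}.
\end{equation}
If $F_1=0$, then $M=0$. Otherwise set $\rho=F_2/F_1=Z-2$.

For $\rho=0$, $M$ has rank two and $\tr M^3M^\dagger=4\tr M^2$. Since
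$\tr M=0$, the single condition $\tr M^2=0$ is necessary and sufficient.
It reads $x(2x^2-1)=0$. As $XY=1-x^2$ here, this gives (e) and (g).

For $\rho\ne0$, the kernel is the state $m=0$, so we need
$d_{00}=(3x^2-1)/2=0$. Then
\[
\tr M^2\propto 2\rho^2+4\rho-1,\qquad
\tr M^3M^\dagger\propto(2\rho^2+4\rho-1)+2\rho(\rho-1)(\rho+1)^2,
\]
with nonzero prefactors. These polynomials have no common root, so there
is no cage. Take, however, $\rho=\sqrt{3/2}-1$, where $\tr M^2=0$. Because
$d_{00}=0$, the eigenvalue $0$ of $M$ is not simple. The nonzero
eigenvalues come in opposite pairs, so there is at most one pair, and
$\tr M^2=0$ excludes it. Thus $M$ is nilpotent although the bands
disperse. \hfill$\square$

\paragraph*{Transmission and spin selectivity}
Suppose that spin $s$ is caged, with $\kappa$ distinct band energies. Then
$Q(H)=0$ for the monic polynomial $Q$ of degree $\kappa$ that has these
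energies as roots. The evolution $e^{-iHt}$ is therefore a polynomial in
$H$ of degree less than $\kappa$. A particle never travels more than
$\kappa-1$ bonds.

Now attach arbitrary leads to a finite chain, and let $\psi$ be a
scattering state of energy $E$. At sites more than $\kappa$ bonds from
both ends, $Q(E)\psi=Q(H)\psi=0$. Once the chain contains a whole rhombus
of such sites, the transmission vanishes exactly at every energy other
than the band energies. A spin that is not caged has a dispersive band
instead, and hence ballistic modes.

The chain with $\lambda=\pi/3$ and $\cos\gamma=-1/3$ is thus a selector
for the magnitude of the spin. At zero flux it stops spin $1$, while every
other spin has propagating modes. At half a flux quantum the same chain
stops all integer spins, while $s=1/2$, $3/2$ and $5/2$ still propagate.

\paragraph*{Conclusions}
Away from half a flux quantum, Theorem 1 lists every cage of the uniform
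rhombic chain for every spin. Caging is not confined to half-odd integer
spins: an electric field alone can cage spin $1$, although it cannot cage
any higher integer spin. Theorem 2 shows that a half flux removes this
restriction, and that nilpotency is strictly weaker than band flatness,
even for links that are spin rotations. We have not classified the cages
at exactly $\phi=\pi$ for $s\ge3$, where further solutions may exist.
Since SO coupling has been realized for spin-$1$ atoms~\cite{campbell},
case (b) is a natural target for experiment.

\end{document}
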